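\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Diff}{\mathrm{Diff}_\partial}
\newcommand{\Top}{\mathrm{Top}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Arbitrary isolated critical points]{Maps with arbitrary isolated critical points into high dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:M^m\to N^k$ be a smooth map of closed manifolds with finitely many critical points, not necessarily cone-like, where $m\geq 5$ and $k\leq m\leq 2k-1$. If $m-k\neq 4$ and $(m,k)\notin\{(8,5),(16,9)\}$, then $f$ is homotopic to a smooth map which is a topological fiber bundle and has at most one critical point. In the two exceptional dimensions the same holds if $\chi(M)=0$; otherwise the minimal number of critical points is $\chi(M)$. For $m-k=4$ we prove the weaker statement that $M\times S^1$ fibers topologically over $N$. Examples show that the last critical point cannot always be removed by changing the smooth structure of $M$.\\

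\noindent Keywords: isolated singularity, cell-like set, Alexander trick, embedding calculus.

\noindent MSC Class: 57R45, 57R70, 58K05, 57N60.
\end{abstract}

\maketitle

\section{Introduction and statements}

For closed connected smooth manifolds $M^m$ and $N^k$ with $m\geq k\geq 2$, write $\varphi(M,N)$ for the least number of critical points of a smooth map $M\to N$. The problem of deciding when $\varphi$ is finite, and of computing it, goes back to Church and Timourian (\cite{CT}). We study it in {\em small codimension}, that is, for $m\leq 2k-1$. For $m\geq 2k$ the local fibers of a singularity may carry homology, and Funar and Pintea (\cite{FP}) constructed many nontrivial examples.

Codimension $m-k\leq 3$ was studied by Andrica and Funar (\cite{AF}) and by Funar (\cite{F1}). Within the range $m\leq 2k-1$ the typical conclusion is that $\varphi\leq 1$ as soon as $\varphi$ is finite. Branched coverings of surfaces are exceptions, and so are the dimensions $(4,3)$, $(8,5)$, $(16,9)$, where cones over Hopf fibrations give arbitrarily large values of $\varphi$ (see \cite{FPZ}). In \cite{F1} the number $\varphi$ was computed in dimensions $(4,3)$, and in dimensions $(8,5)$ under a hypothesis on fundamental groups.

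In higher codimension Funar (\cite{F2}) considered maps whose critical points are all cone-like, in the following sense. Takens (\cite{Ta}) showed that this is a real restriction.

\begin{definition}
A critical point $p$ of $f$ is {\em cone-like} if some neighborhood of $p$ in $f^{-1}(f(p))$ is a cone with vertex $p$ over a closed, possibly empty, manifold. We write $\varphi_c(M,N)$ for the least number of critical points among maps having only cone-like ones.
\end{definition}

The main theorem of \cite{F2} asserts that in small codimension, outside the exceptional dimensions, finiteness of $\varphi_c$ implies that $M$ fibers topologically over $N$ and that $\varphi_c\leq 1$. Problem 3.1 of that paper asks whether $\varphi=\varphi_c$.

Our aim is to remove the cone-like hypothesis and to treat the exceptional dimensions. The proof has three steps. A singular fiber is obtained from a regular one by crushing finitely many compact sets, and we first show that these sets are cell-like. Next we show that a bundle which is trivialized outside a cell-like subset of its fiber can be trivialized outside a disk. Finally, we use this to replace each singularity by a cone over a disk bundle, and we merge the cones.

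\begin{theorem}\label{main}
Let $m\geq 5$ and $k\leq m\leq 2k-1$, and let $f:M^m\to N^k$ be a smooth map with finitely many critical points. If $(m,k)\in\{(8,5),(16,9)\}$, assume that $\chi(M)=0$.
\begin{enumerate}
\item If $m-k\neq 4$, then $f$ is homotopic to a smooth map, with the same generic fiber, which is a locally trivial topological fibration and has at most one critical point. In particular
\[\varphi(M,N)=\varphi_c(M,N)\in\{0,1\}.\]
\item If $m-k\geq 4$, then the composition of the projection $M\times S^1\to M$ with $f$ is a locally trivial topological fibration. In particular $f$ itself is a Hurewicz fibration.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{hopf}
Let $(m,k)\in\{(8,5),(16,9)\}$ and $\chi(M)\neq 0$. If $\varphi(M^m,N^k)$ is finite, then
\[\varphi(M,N)=\varphi_c(M,N)=\chi(M).\]
\end{theorem}

Thus $\varphi=\varphi_c$ whenever $5\leq m\leq 2k-1$ and $m-k\neq 4$. For $m\leq 4$ we refer to \cite{AF,F1}. In dimensions $(8,5)$ Theorem \ref{hopf} removes the hypothesis on fundamental groups from (\cite{F1}, Thm.~1.3), as conjectured there: the number denoted $2r+2D$ in that paper is $\chi(M)$.

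It is also asserted in \cite{F2} that $\varphi_c=1$ forces $M$ to be the connected sum of a smooth bundle over $N$ with an exotic sphere. This is false in general.

\begin{theorem}\label{example}
Let $n\geq 6$ be even, let $k>n$, and suppose that $m=n+k$ is divisible by $4$. There exist $M^m$ and $N^k$ with $\varphi(M,N)=\varphi_c(M,N)=1$ such that no smooth manifold homeomorphic to $M$ fibers smoothly over $N$.
\end{theorem}

The argument of \cite{F2} passes through Lemma 2.6 of that paper (we refer to the arXiv text). Its proof takes $(x,y)\mapsto(x,g(x,y))$ to be a local diffeomorphism for every submersion $g:F\times S^{k-1}\to S^{k-1}$, which need not hold. We therefore use no result of \cite{F2}. We do not obtain the conclusion of Theorem \ref{main}(1) for $m-k=4$, even for cone-like singularities; see Section \ref{comments}.

Several ideas below come from earlier work. Funar observed in (\cite{F1}, Remark 1.1) that the missing ingredient in higher codimension was an Alexander trick for compact contractible manifolds. This was later proved by Galatius and Randal-Williams (\cite{GRW1}) in dimensions at least $6$, and by Krannich and Kupers (\cite{KK1}) in dimension $5$. An arbitrary isolated singularity does not come with a contractible local fiber, so we need a version for cell-like sets. We obtain it by adapting the first proof in \cite{GRW1}. Vanishing compacta go back to King (\cite{King}), and the merging of critical points along tubes to \cite{AF}. The examples in Theorem \ref{example} are modeled on bundles constructed by Weiss (\cite{We2}).

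\section{Proof of Theorem \ref{main}}

Throughout this section $f:M^m\to N^k$ has finitely many critical points, $m\geq 5$, and $n=m-k$ satisfies $0\leq n\leq k-1$. Hence $k\geq 3$. We write $\Diff(W)$ for the group of diffeomorphisms of $W$ which are the identity near $\partial W$.

Over the connected set of regular values $f$ is a smooth bundle, so $f$ is onto. Since $k\geq 3$, deleting the singular fibers and the critical values changes neither $\pi_0$ nor $\pi_1$. It follows that $f_*\pi_1(M)$ has finite index in $\pi_1(N)$, and that the lift of $f$ to the corresponding covering has connected generic fiber. It suffices to treat this lift, so {\em we assume that the generic fiber $F$ is connected}.

\subsection{Vanishing compacta}

\begin{definition}
A {\em box} is a compact $m$-dimensional submanifold with corners $Z\subset M$, mapped by $f$ onto a smooth disk $D^k\subset N$, whose boundary contains no critical point and consists of two faces:
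\begin{enumerate}
\item $E=Z\cap f^{-1}(S^{k-1})$, a smooth bundle over $S^{k-1}$ with some fiber $W$;
\item a face which $f$ maps to $D^k$ as a smooth bundle with fiber $\partial W$.
\end{enumerate}
We identify the second face, which may be empty, with $\partial W\times D^k$. This trivializes the boundary of $E$. We call $W$ the {\em fiber} and $E$ the {\em boundary bundle} of the box.
\end{definition}

Identify a disk around a critical value with $D^k$, so that $0$ is the only critical value in it. Put $T=f^{-1}(D^k)$ and $V=f^{-1}(0)$, and let $C$ be the set of critical points in $V$. Fix a Riemannian metric on $M$, and call a vector horizontal if it is orthogonal to $\ker df$. For $z\in T\setminus V$ and $0<t\leq 1$, let $h_t(z)$ be the endpoint of the horizontal lift, starting at $z$, of the segment from $f(z)$ to $tf(z)$. Let $h_t$ be the identity on $V$.

\begin{lemma}\label{retraction}
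The family $h_t$ extends continuously to $t=0$, and $r=h_0$ is a retraction of $T$ onto $V$. The map
\[(r,f):r^{-1}(V\setminus C)\to (V\setminus C)\times D^k\]
is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $x\in V$. For small $\varepsilon$ the shell $\varepsilon\leq d(x,\cdot)\leq 2\varepsilon$ lies in $T$ and contains no critical point. On it we have $|v|\leq a|df(v)|$ for all horizontal $v$ and some constant $a$. So the path $t\mapsto h_t(z)$ cannot cross the shell if $a|f(z)|<\varepsilon$. Thus any given neighborhood of $x$ contains the entire path of every $z$ close enough to $x$. Apply this at an accumulation point $x$ of a path as $t\to0$, and use $h_sh_t=h_{st}$. We find that the path converges and that the extension is continuous.

For $x\in V\setminus C$ and $y\neq 0$, the horizontal lift of the segment from $0$ to $y$ starting at $x$ leaves $V$ at once. It exists on the whole segment because $f$ is a proper submersion over $D^k\setminus\{0\}$. By uniqueness and smooth dependence for differential equations, its endpoint defines a smooth inverse of $(r,f)$.
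\end{proof}

Take $F=f^{-1}(y_0)$ for any $y_0\in S^{k-1}$. The {\em vanishing compactum} of $p\in C$ is $X=F\cap r^{-1}(p)$.

Let $V'$ be a compact neighborhood of $p$ in $V$, bounded by a smooth hypersurface of $V\setminus C$ and containing no other critical point. Put $W=F\cap r^{-1}(V')$. For $0<\rho\leq 1$, Lemma \ref{retraction} and Ehresmann's theorem show that
\[Z(W,\rho)=r^{-1}(V')\cap f^{-1}(\rho D^k)\]
is a box with fiber $W$. These boxes are compact neighborhoods of $p$ with intersection $\{p\}$, so they form a basis of neighborhoods. Each $W$ is nonempty, hence so is their intersection $X$. Every sufficiently small compact smooth neighborhood of $X$ in $F$ occurs as some $W$. The boundary bundle $E(W)$ of $Z=Z(W,1)$ has the following properties.
\begin{enumerate}
\item[(P1)] $Z$ deformation retracts onto $Z\cap V\cong W/X$, and $h$ identifies $Z\setminus V$ with $E(W)\times(0,1]$.
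\item[(P2)] $E(W)$ contains the trivial bundle $(W\setminus X)\times S^{k-1}$ as an open neighborhood of its boundary.
\end{enumerate}
If $p$ is isolated in $V$, we may take $V'=\{p\}$. Then $X$ is open and closed in $F$, so $X=F$ and $V=\{p\}$. Otherwise $X\neq F$.

Recall that a nonempty compact subset of a manifold is {\em cell-like} if each of its neighborhoods contains a smaller one whose inclusion is null-homotopic. The next lemma extends an argument of Milnor (\cite{Mi1}, Lemma 11.4).

\begin{lemma}\label{celllike}
If $p$ is not isolated in $V$, then $X$ is cell-like.
\end{lemma}

\begin{proof}
Take $W\neq F$ as above. Choose $W'\subset W$, $\rho$ and an open ball $O$ with
\[Z(W',\rho)\subset O\subset Z(W,1).\]
As $F$ is connected, $W$ and $W'$ have no closed components. So $W'$ is homotopy equivalent to a finite complex $P$ of dimension at most $n-1$. The map $P\to O\setminus V$ given by $h_\rho$ is null-homotopic in $O$. The null-homotopy has dimension at most $n<k$, while $V\cap O$ is the union of a point and a submanifold of codimension $k$. By general position we may assume that it misses $V$. By (P1), the inclusion $W'\to E(W)$ is null-homotopic.

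Let $E_1$ be the component of $E(W)$ containing $W'$, and let $W_1\subset W$ be its fiber. The inclusion $W'\to W_1$ factors up to homotopy through the connecting map $\Omega S^{k-1}\to W_1$. A point of $\partial W_1$ gives a section of $E_1\to S^{k-1}$, so the connecting map is null-homotopic.
\end{proof}

The other case is classical (see \cite{Ti}).

\begin{lemma}\label{isolated}
If $V=\{p\}$, then $T$ is the cone over $\partial T$, which is a homotopy sphere. Moreover, either $n=0$ or $(m,k)\in\{(8,5),(16,9)\}$.
\end{lemma}

\begin{proof}
By (P1), $T$ is a cone. The sets $\partial T\times(0,\rho]$ and the punctured balls around $p$ are cofinal in each other, so $\partial T\simeq S^{m-1}$. Let $n>0$. The exact sequence of $F\to\partial T\to S^{k-1}$ shows that the first nonzero homotopy group of $F$ has degree $k-2$. By Browder's theorem (\cite{Br}), a connected fiber of positive dimension in a fibration of a sphere over a base of positive dimension is homotopy equivalent to $S^1$, $S^3$ or $S^7$. Hence $n=k-2\in\{1,3,7\}$, and $m\geq5$ excludes $n=1$.
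\end{proof}

When $n>0$, a critical point isolated in its fiber will be called a {\em Hopf point}.

\subsection{Bundles trivialized outside a cell-like set}

A map is {\em acyclic} if it induces isomorphisms in homology for all local systems on its target. Equivalently, its homotopy fibers are acyclic spaces. Such maps also induce isomorphisms in cohomology with local coefficients, and products of acyclic maps are acyclic.

In the next two lemmas $W$ is a compact connected smooth manifold of dimension $n\geq 3$ with nonempty boundary, $X\subset\Int W$ is cell-like, and $x_0\in X$. We put
\[A'=W\setminus X\ \subset\ A=W\setminus\{x_0\}.\]

\begin{lemma}\label{acyclic}
The inclusion $A'\subset A$ is acyclic. In particular $A'$ is connected.
\end{lemma}

\begin{proof}
Since $n\geq3$, a local system $\mathcal A$ on $A$ extends to $W$. Let $\omega$ be the orientation system. Poincar\'e duality identifies $H_j(W,A';\mathcal A)\to H_j(W,A;\mathcal A)$ with the restriction
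\[\check H^{n-j}(X;\mathcal A\otimes\omega)\to H^{n-j}(x_0;\mathcal A\otimes\omega).\]
This is an isomorphism because $X$ is cell-like. Hence $H_*(A,A';\mathcal A)=0$.
\end{proof}

For an open set $U\subset W$ containing $\partial W$, let $G(U)$ be the space of smooth embeddings $U\to W$ which are the identity near $\partial W$, based at the inclusion. Embedding calculus provides a tower of based spaces $T_lG(U)$ under $G(U)$, natural in $U$, with $T_0G(U)$ contractible. Let $\nabla_l(U)\subset U^l$ consist of the points having two equal coordinates or a coordinate in $\partial W$. We use the following two theorems.
\begin{enumerate}
\item[(E1)] (\cite{We1}, Sections 9 and 10.) For $l\geq 1$ there is a fibration, with a preferred section, over the space of unordered configurations of $l$ points in $W$, with the following property. The homotopy fiber $L_l(U)$ of $T_lG(U)\to T_{l-1}G(U)$ is weakly equivalent, naturally in $U$, to the space of sections over the configurations in $U$ which agree with the preferred one near $\nabla_l(U)$.
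\item[(E2)] (\cite{GW}, Cor.~2.5, and \cite{GK}.) Suppose $U$ is obtained from a collar of $\partial W$ by attaching finitely many handles of index at most $n-3$ and deleting the free boundary. Then the connectivity of $G(U)\to T_lG(U)$ tends to infinity with $l$.
\end{enumerate}

\begin{lemma}\label{tower}
The map $\pi_jT_lG(A)\to\pi_jT_lG(A')$ is bijective for all $l$ and all $j\geq 3$.
\end{lemma}

\begin{proof}
We follow (\cite{GRW1}, Section 2). By induction on $l$ and the five lemma, it suffices to prove that $L_l(A)\to L_l(A')$ is bijective on $\pi_j$ for $j\geq 2$.

Use the fiberwise Postnikov tower of the fibration in (E1), whose base is finite dimensional. Only the local systems $\mathcal A$ formed by the homotopy groups of degree at least $2$ of the fibers contribute to $\pi_j$ for $j\geq2$. It is therefore enough to compare, for $U=A$ and $U=A'$, the cohomology of the configuration space of $U$ with coefficients in such an $\mathcal A$, relative to a regular neighborhood of $\nabla_l(U)$.

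The diagonals have codimension $n\geq 3$, so $\mathcal A$ extends to a local system on $W^l$, equivariant for the symmetric group $\mathfrak S_l$. By excision, the groups to be compared are the Borel cohomology groups
\[H^*_{\mathfrak S_l}(U^l,\nabla_l(U);\mathcal A).\]
By the spectral sequence of the Borel construction we may forget the action. Now $\nabla_l(U)$ is the union of the finitely many subpolyhedra $\{x_a=x_b\}$ and $\{x_a\in\partial W\}$. Every intersection of these, and $U^l$ itself, has the form $U^s\times(\partial W)^t$. Each inclusion
\[(A')^s\times(\partial W)^t\subset A^s\times(\partial W)^t\]
is acyclic by Lemma \ref{acyclic}. The Mayer--Vietoris sequence and the sequence of the pair give the required isomorphism.
\end{proof}

We also need the following case of Zeeman's engulfing theorem (see \cite{Ze}, Chapter 7, and \cite{Mc1}).
\begin{enumerate}
\item[(Z)] Let $O_0\subset O_1\subset O_2\subset O_3$ be open subsets of a PL manifold of dimension $n\geq5$, each null-homotopic in the next. Then every compact polyhedron of dimension at most $2$ in $O_0$ lies in a PL $n$-ball in $O_3$.
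\end{enumerate}
Indeed, Zeeman shows that a null-homotopic polyhedron of dimension $d\leq n-3$ lies in a polyhedron which collapses to one of dimension less than $d$. Apply this in $O_1$ and then in $O_2$, put the remaining finite set in a ball of $O_3$, and expand the ball back along the collapses.

\begin{proposition}\label{alexander}
Let $1\leq n\leq k-1$, $n\neq 4$ and $k\geq3$. Let $E\to S^{k-1}$ be a smooth bundle whose fiber over the base point is a compact connected $n$-manifold $W^+$ with nonempty boundary, and let $X\subset \Int W^+$ be cell-like. Suppose that the inclusion of $W^+\setminus X$ extends to a smooth open embedding $(W^+\setminus X)\times S^{k-1}\to E$ over $S^{k-1}$ whose image contains $\partial E$. Then there are a disk $D^n\subset\Int W^+$, a smooth $D^n$-bundle $E_0$ with trivialized boundary, and an isomorphism of smooth bundles
\begin{equation}\label{reduction}
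E\cong\bigl((W^+\setminus\Int D^n)\times S^{k-1}\bigr)\cup E_0
\end{equation}
respecting the trivializations of the boundaries.
\end{proposition}

\begin{proof}
For a compact smooth neighborhood $W\subset\Int W^+$ of $X$, the complement of $(W^+\setminus W)\times S^{k-1}$ in $E$ is a bundle with fiber $W$ and trivialized boundary. Let $a_W\in\pi_{k-2}\Diff(W)$ be its clutching class. Extension by the identity takes $a_W$ to the clutching class of $E$. We must show that the latter comes from $\pi_{k-2}\Diff(D^n)$.

If $n\leq 2$, the components of $\Diff(W^+)$ are contractible (see \cite{Gr}). If $n=3$, we can take $W$ to be a handlebody, by McMillan's theorem on neighborhoods of cell-like sets (\cite{Mc2}) and the Poincar\'e conjecture. Then the components of $\Diff(W)$ are contractible (\cite{Ha1,Ha2}). In both cases $E$ is trivial.

Let $n\geq 5$. Choose open neighborhoods $O_0\subset\dots\subset O_3\subset \Int W^+$ of $X$ as in (Z), a connected $W\subset O_0$, and a point $x_0\in X$. Let $W_1$ be $W$ with a thin open collar removed. Take a smooth triangulation of $W^+$ having $W_1$ as a subcomplex and $x_0$ as a vertex, and let $K$ be the $2$-skeleton of $W_1$. By (Z), $K$ lies in a PL ball. A smooth regular neighborhood of this ball is a disk $D^n\subset\Int W^+$.

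Choose concentric smooth regular neighborhoods $H\subset\Int H'$ of $K$ inside $\Int D^n\cap\Int W$. Then $W$ is obtained from $H$ by attaching handles of index at least $3$. Dually, $U=W\setminus H$ satisfies the hypothesis of (E2). Also $U\subset A$, because $x_0\in K$.

The image of $a_W$ in $\pi_{k-2}G(A')$ is zero. To see this, pull the bundle back along $D^{k-1}\to D^{k-1}/\partial D^{k-1}=S^{k-1}$ and trivialize it relative to a collar of $\partial W$. The given embedding of $A'\times S^{k-1}$ becomes a map $D^{k-1}\to G(A')$ which extends the restriction of the clutching map.

By Lemma \ref{tower}, $a_W$ has image zero in $\pi_{k-2}T_lG(A)$ for every $l$. It therefore has image zero in $\pi_{k-2}T_lG(U)$ for every $l$, and so in $\pi_{k-2}G(U)$ by (E2). Isotopy extension gives a fiber sequence
\[\Diff(H')\to\Diff(W)\to\mathrm{Emb}_{\partial W}(W\setminus\Int H',W).\]
Since $W\setminus\Int H'\subset U$, the class $a_W$ comes from $\pi_{k-2}\Diff(H')$. As $H'\subset D^n$, the claim follows.
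\end{proof}

\subsection{Cut and paste of boxes}

Let $E\to S^{k-1}$ be a smooth bundle with compact fiber $W^n$ and trivialized boundary. Put
\[\Sigma(E)=E\cup(\partial W\times D^k),\]
and let $g:\Sigma(E)\to D^k$ be the union of the two projections. Let $C(E)$ be the cone $\Sigma(E)\times[0,1]/\Sigma(E)\times\{0\}$, mapped to $D^k$ by $(z,t)\mapsto tg(z)$.

Away from its vertex $C(E)$ is a smooth manifold with corners, and the map is a submersion. To specify the smooth structure along $\partial E\times(0,1]$, choose a fiberwise collar $\partial W\times(\frac12,1]\times S^{k-1}\subset E$. Use the coordinates in $\partial W\times(0,1]\times D^k$ given by
\[((w,s,u),t)\mapsto(w,st,tu)\ \text{ on the collar},\qquad ((w,y),t)\mapsto(w,t,ty)\ \text{ on }\partial W\times D^k.\]
The dilations of the cone are smooth. A hypersurface meeting each ray once and transversely is a copy of $\Sigma(E)$ with rounded corners, which we call the {\em link}.

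If $W=D^n$, then $E$ is topologically trivial relative to its boundary, by the classical Alexander trick. Coning a trivialization gives a homeomorphism
\begin{equation}\label{conetrivial}
C(E)\cong D^n\times D^k\quad\text{over }D^k.
\end{equation}
In particular the link is a homotopy sphere. If $m=5$, then $n\leq 2$ and $E$ is smoothly trivial, so the link is the standard $S^4$.

Fiberwise collars and lifts of the radial vector field show that a neighborhood of the boundary of a box is determined, over $D^k$, by its boundary bundle $E$ with its trivialized boundary. We may therefore cut out a box $Z$ with fiber $W$ and glue in $Z'=C(E)$. If $E$ has the form \eqref{reduction}, we may instead glue in
\begin{equation}\label{newbox}
Z'=\bigl((W\setminus\Int D^n)\times D^k\bigr)\cup C(E_0).
\end{equation}
In both cases we get a map $f':(M\setminus\Int Z)\cup Z'\to N$ which is smooth except at the vertex and is a submersion at all other points of $Z'$.

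\begin{lemma}\label{gluing}
Suppose that $Z$ lies in the interior of a smooth closed ball $B\subset M$ which $f$ maps into a coordinate disk. Suppose that $B'=(B\setminus\Int Z)\cup Z'$ is contractible, and that the link is a homotopy sphere, standard if $m=5$. Then there is a homeomorphism $\psi:B\to B'$, equal to the identity near $\partial B$ and a diffeomorphism away from the vertex, such that $f'\circ\psi$ is smooth. Extended by $f$, it is a smooth map $M\to N$ homotopic to $f$.
\end{lemma}

\begin{proof}
Remove from $B'$ the open cone bounded by a small link $\Sigma$. By van Kampen's theorem and excision, what remains is a simply connected smooth $h$-cobordism from $\Sigma$ to $\partial B$. It is a product. For $m\geq 6$ this is the $h$-cobordism theorem. For $m=5$ it holds because a compact contractible $5$-manifold bounded by $S^4$ is a disk (\cite{Mi2}, Section 9).

Adding the rays of the cone, we identify the complement of the vertex in $B'$ with $\partial B\times(0,1]$. We can arrange that this agrees with polar coordinates on $B$ near $\partial B$, and that $f'(z,t)=t\gamma(z)$ for small $t$, with $\gamma$ smooth. Let $\lambda$ be a diffeomorphism of $(0,1]$ with $\lambda(t)=t$ near $1$ and $\lambda(t)=e^{-1/t}$ near $0$. Set $\psi(x)=(x/|x|,\lambda(|x|))$, and send $0$ to the vertex. Near $0$ we have $f'\psi(x)=e^{-1/|x|}\gamma(x/|x|)$, which is smooth. Finally, $f$ and $f'\psi$ agree on $\partial B$ and map $B$ into the same disk, so they are homotopic relative to $\partial B$.
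\end{proof}

\begin{lemma}\label{coning}
Let $Z$ be a contractible box whose boundary is a homotopy sphere, standard if $m=5$. Then Lemma \ref{gluing} applies to $Z'=C(E)$.
\end{lemma}

\begin{proof}
Let $B$ be $Z$ with a thin outer collar attached and corners rounded. It is a ball by (\cite{Mi2}, Section 9), and $B'$ deformation retracts onto $C(E)$.
\end{proof}

\subsection{Reduction to standard critical points}

Call a critical point {\em standard} if it is the vertex of a box of the form $C(E_0)$, where $E_0$ has fiber $D^n$. Here the box is identified with $C(E_0)$ over $D^k$, smoothly away from the vertex. By \eqref{conetrivial}, the map is a topological submersion at such a point, and the point is cone-like. Recall that a proper topological submersion is a locally trivial fibration (\cite{KS}, Essay II, Section 1).

\begin{proposition}\label{standard}
Let $n\neq 4$, and let $p$ be a critical point which is not a Hopf point. By a homotopy supported in an arbitrarily small ball around $p$, we can replace $p$ by a single standard critical point.
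\end{proposition}

\begin{proof}
If $n=0$, apply Lemmas \ref{isolated} and \ref{coning} to the preimage of a small disk. Let $n\geq1$. Choose a small ball $B$ around $p$ and a box $Z=Z(W,\rho)\subset\Int B$, with $W$ connected and $\partial W\neq\emptyset$. Rescale so that $\rho=1$. By Lemma \ref{celllike} and (P2), Proposition \ref{alexander} applies to $E(W)$. We may thus form $Z'$ as in \eqref{newbox}; it is homeomorphic to $W\times D^k$ by \eqref{conetrivial}. By Lemma \ref{gluing}, it remains to prove that $B'=Q\cup Z'$ is contractible, where $Q=B\setminus\Int Z$.

By (P1), $Q$ is homotopy equivalent to $B\setminus(Z\cap V)$, which is simply connected by general position since $k\geq3$. As $\partial Z'$ is connected and $\pi_1(\partial Z')\to\pi_1(Z')$ is onto, $B'$ is simply connected.

By (P1) and the Vietoris--Begle theorem,
\[H^i(Z)\cong\check H^i(W/X)\cong H^i(W)=0\qquad\text{for }i\geq n.\]
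Hence for $j\leq k$ we have
\[H_j(B,Q)\cong H^{m-j}(Z)=0,\qquad H_j(B',Q)\cong H_{j-k}(W,\partial W)=0.\]
The first equality gives $\widetilde H_j(Q)=0$ for $j\leq k-1$. The second then gives $\widetilde H_j(B')=0$ for $j\leq k-1$.

Now $B'$ is a compact simply connected topological manifold bounded by $S^{m-1}$. For $j\geq k$ we have $m-j\leq n\leq k-1$, so
\[H_j(B')\cong H^{m-j}(B',\partial B')=0.\]
Therefore $B'$ is contractible.
\end{proof}

\begin{proposition}\label{merge}
By a homotopy of $f$, two standard critical points can be replaced by a single standard critical point. The germs at the other critical points change only by translations in the target.
\end{proposition}

\begin{proof}
First make the critical values distinct. To do so, add to $f$, in local coordinates, a small vector times a bump function equal to $1$ near a critical point. No new critical points appear if the vector is small enough.

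Take conical boxes around the two standard points, over disjoint disks containing no other critical values. Let $D_1,D_2$ be slightly smaller concentric disks, and join them by an arc $\gamma$ of regular values. Over $\gamma$ the map is a trivial bundle with connected fiber. By the disk theorem there is a smooth family of $n$-disks in the fibers over $\gamma$ which agrees near the ends with the fibers of the two boxes. Extend it over a thin tube around $\gamma$, still agreeing with the boxes near the ends.

Over a small disk neighborhood $D$ of $D_1\cup\gamma\cup D_2$ we obtain a box $Z$ with fiber $D^n$, containing just these two critical points. By \eqref{conetrivial}, $Z\to D$ is a topological bundle, so $Z$ is homeomorphic to $D^n\times D$. Its boundary is standard if $m=5$, as noted after \eqref{conetrivial}. Apply Lemma \ref{coning}.
\end{proof}

\begin{lemma}\label{euler}
If $(m,k)\in\{(8,5),(16,9)\}$, then $f$ has exactly $\chi(M)$ Hopf points.
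\end{lemma}

\begin{proof}
By Proposition \ref{standard} we may assume that all other critical points are standard. Delete the interior of the cone $T$ around each Hopf point. What remains is a topological bundle whose fiber is closed and odd dimensional, so its Euler characteristic is zero. Each Hopf point contributes $\chi(T)-\chi(\partial T)=1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

By Lemmas \ref{isolated} and \ref{euler}, $f$ has no Hopf points.

\begin{proof}[Proof of part (1)]
By Propositions \ref{standard} and \ref{merge}, $f$ is homotopic to a map with at most one critical point, which is standard. This map is a proper topological submersion, hence a locally trivial fibration. Each modification leaves some regular fiber untouched, so the generic fiber does not change. Thus $\varphi\leq\varphi_c\leq1$. Since $\varphi=0$ is equivalent to $\varphi_c=0$, the two numbers agree.
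\end{proof}

\begin{proof}[Proof of part (2)]
Let $V$ be a singular fiber. For $y\in D^k\setminus\{0\}$, the map $r:f^{-1}(y)\to V$ is onto and has cell-like point inverses, by Lemmas \ref{retraction} and \ref{celllike}. The space $V$ is a finite dimensional ANR, being a retract of $T$.

By Lemma \ref{acyclic}, each $p\in C$ has arbitrarily small neighborhoods $W/X$ in $V$ which remain connected when $p$ is deleted. So every path in $V$ can be approximated by paths in the manifold $V\setminus C$. Since $n\geq4$, general position now makes any path and any singular $2$-disk in $V$ disjoint after a small perturbation.

This is the disjoint arc-disk property. By Daverman (\cite{Da1}; \cite{Da2}, Section 26), it implies that $V\times\R$ has the disjoint disks property. By Edwards' theorem (\cite{Da2}, Section 24; \cite{DaH} in dimension $5$), a finite dimensional cell-like image of a manifold of dimension at least $5$ with the latter property is a manifold. So $V\times\R$ and $V\times S^1$ are manifolds. By Siebenmann's theorem (\cite{Si}), the cell-like map
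\[r\times\mathrm{id}:f^{-1}(y)\times S^1\to V\times S^1\]
of closed manifolds of dimension at least $5$ is a uniform limit of homeomorphisms.

Since $r$ is a continuous retraction, the distance by which it moves the points of $f^{-1}(y)$ tends uniformly to zero as $y\to0$. Hence $M\times S^1\to N$ is {\em completely regular}: given a fiber and $\varepsilon>0$, all sufficiently near fibers admit homeomorphisms to it which move points less than $\varepsilon$. A completely regular map of compact metric spaces with finite dimensional base and closed manifold fibers is locally trivial, by Dyer and Hamstrom (\cite{DH}) and the local contractibility of homeomorphism groups (\cite{EK}). Finally, $f$ is a fiberwise retract of this bundle, so it is a Hurewicz fibration.
\end{proof}

\section{Proofs of Theorems \ref{hopf} and \ref{example}}

\subsection{The exceptional dimensions}

\begin{proof}[Proof of Theorem \ref{hopf}]
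By Lemma \ref{euler}, every map with finitely many critical points has exactly $\chi(M)$ Hopf points. Thus $\varphi\geq\chi(M)>0$.

By Propositions \ref{standard} and \ref{merge}, there is a map with distinct critical values and at most one further critical point $q$, which is standard. If $q$ is present, choose a disk $D$ whose only critical values are $f(q)$ and the value $c$ of one Hopf point, both in its interior. The map is a topological bundle over $D\setminus\{c\}$. Hence the box $Z=f^{-1}(D)$ is homeomorphic to the cone over $\partial Z$, and $\partial Z$ is a homotopy sphere by Lemma \ref{isolated}. Lemma \ref{coning} replaces the two critical points in $Z$ by one Hopf point. Hopf points are cone-like, so $\varphi_c\leq\chi(M)$.
\end{proof}

\subsection{Manifolds which do not fiber smoothly}

Let $n,k$ be as in Theorem \ref{example}, and write $m=4i$, so that $2i>n$. Let $\Top(n)$ be the group of homeomorphisms of $\R^n$. We use three known results.
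\begin{enumerate}
\item[(a)] There is $\xi\in\pi_mB\Top(n)$ on which the rational Pontryagin class $p_i$ is nonzero (Krannich and Kupers, \cite{KK2}, Thm.~A, extending \cite{We2}).
\item[(b)] Let $E_\beta$ be the disk bundle classified by $\beta\in\pi_{k-1}B\Diff(D^n)$. The vertical tangent microbundle of $C(E_\beta)\cong D^n\times D^k$ is a vector bundle over the boundary, so it defines $\mu(\beta)\in\pi_m(B\Top(n),BO(n))$. The map $\mu$ is an isomorphism (Morlet's theorem; see \cite{KS}, Essay V, Section 3).
\item[(c)] Let $W_g$ be the connected sum of $g$ copies of $S^{n/2}\times S^{n/2}$, and let $W_{g,1}$ be the complement of an open disk in it. In any fixed odd degree, the rational homology of $B\Diff(W_{g,1})$ vanishes for large $g$. Indeed, the stable cohomology is a polynomial ring on classes of even degree (Galatius and Randal-Williams, \cite{GRW2,GRW3}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{example}]
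Since $2i>n$, the class $p_i$ vanishes on $BO(n)$, and so lifts to a class $\bar p\in H^m(B\Top(n),BO(n);\Q)$. By (a) and (b) there is $\beta$ with $\langle\bar p,\mu(\beta)\rangle\neq0$. This remains true for nonzero multiples of $\beta$. The assignment $\beta\mapsto\Sigma(E_\beta)$ is the Gromoll homomorphism to the finite group of homotopy $(m-1)$-spheres. Passing to a multiple, we may assume that $\Sigma(E_\beta)$ is the standard sphere.

An embedding $D^n\subset \Int W_{g,1}$ sends $\beta$ to a class in $\pi_{k-1}B\Diff(W_{g,1})$. As $k-1$ is odd, (c) shows that for large $g$ the reduced stable homotopy group of this space in degree $k-1$ is torsion. After passing to a further multiple, the class is stably trivial. By the Pontryagin--Thom construction, it then extends over a compact connected stably framed manifold $N_0$ with boundary $S^{k-1}$, where the framing of the boundary extends over $D^k$. So $N=N_0\cup D^k$ is stably parallelizable.

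Capping off the fibers gives a smooth $W_g$-bundle $M_0\to N_0$ with boundary $((W_g\setminus\Int D^n)\times S^{k-1})\cup E_\beta$. Put
\[M=M_0\cup\bigl((W_g\setminus\Int D^n)\times D^k\bigr)\cup C(E_\beta).\]
The link of the vertex is standard. The radial coordinate used in Lemma \ref{gluing} therefore makes $M$ a closed oriented smooth manifold, and makes $f:M\to N$ a smooth map with a single, standard, critical point. In particular $\varphi_c(M,N)\leq1$.

The map $f$ is a topological bundle. Its vertical microbundle $\tau$ is stably equivalent to $TM$, because $N$ is stably parallelizable. Moreover, $\tau$ is a vector bundle outside $\Int C(E_\beta)$. By excision,
\[\langle p_i(M),[M]\rangle=\langle p_i(\tau),[M]\rangle=\pm\langle\bar p,\mu(\beta)\rangle\neq 0.\]
By Novikov's theorem, $p_i(M')\neq0$ rationally for every smooth $M'$ homeomorphic to $M$. If $M'$ fibered smoothly over $N$, then $TM'$ would be stably equivalent to a vector bundle of rank $n<2i$, forcing $p_i(M')=0$. So no such fibration exists. In particular $\varphi(M,N)=\varphi_c(M,N)=1$.
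\end{proof}

\section{Comments}\label{comments}

The critical point left by Theorem \ref{main}(1) has the form $C(E_0)$, where $E_0$ is classified by an element of $\pi_{k-2}\Diff(D^n)$. For $n\leq3$ this group is zero. Then $C(E_0)$ is a product, and $M$ is the connected sum of a smooth bundle with a homotopy sphere, in agreement with \cite{AF,F1}. Theorem \ref{example} shows that for larger $n$ the class of $E_0$ can affect the Pontryagin classes of $M$.

The restriction $n\neq4$ enters only through Proposition \ref{alexander}. There is reason to doubt that proposition for $n=4$, since $\pi_0\Diff(D^4)\to\pi_0\Diff(\Delta)$ fails to be onto for some compact contractible $4$-manifolds $\Delta$ (see \cite{KMPW}). As far as we know, the topological Alexander trick for such manifolds is open. Theorem \ref{main}(2) shows that no homotopy-theoretic obstruction to fibering arises in this codimension.

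\begin{problem}
Let $k\geq5$ and suppose that $\varphi(M^{k+4},N^k)$ is finite. Does $M$ itself, rather than $M\times S^1$, fiber topologically over $N$? Is $\varphi(M,N)\leq1$?
\end{problem}

\end{document}
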